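\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bB{\mathbf{B}}
\newcommand\bA{\mathbf{A}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\bW{\mathbf{W}}
\newcommand\bb{\mathbf{b}}
\newcommand\hb{\hat{\mathbf{b}}}
\newcommand\ba{\mathbf{a}}
\newcommand\br{\mathbf{r}}
\newcommand\bj{\mathbf{j}}
\newcommand\bt{\mathbf{t}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\sd{\mathsf{d}}
\newcommand\sC{\mathsf{C}}
\newcommand\sE{\mathsf{E}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fq{\mathfrak{q}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
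\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Confinement time for RVML]{The confinement time of the relativistic Vlasov-Maxwell-Landau system in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the relativistic Vlasov-Maxwell-Landau system in a three-dimensional bounded domain with a confining magnetic field of strength $\lambda\gg1$. We prove that a KAM surface of a generic field holds the plasma for times of order $\lambda^2$, as long as the solution obeys pointwise bounds near that surface. The solution need not be small, symmetric, or uniformly regular, and the field may have islands and chaotic regions. For axisymmetric tokamak fields we reach times of order $\lambda^{4/3}$. Both scales exceed the Bohm time $\lambda$. Conversely, under the same bounds, no field sustains a temperature gradient for times much longer than $\lambda^2$.
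\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $t\ge0$ be the time, $p\in\bR^3$ the momentum, and $x$ a point of a bounded $C^{1,1}$ domain $\Omega\subset\bR^3$ with outward normal $n_x$. Put
$$
p_0=(1+|p|^2)^{1/2},\qquad v=v(p)=p/p_0 .
$$
Fix a smooth divergence-free field $\bb$ on $\overline\Omega$, and let $\lambda\ge1$. Ions and electrons in the confining field $\lambda\bb$ are described by the relativistic Vlasov-Maxwell-Landau (RVML) system
\begin{equation}\label{VML}
\begin{aligned}
&\partial_tF^\pm+v\cdot\nabla_xF^\pm\pm\big(\bE+v\times(\lambda\bb+\bB)\big)\cdot\nabla_pF^\pm=\nabla_p\cdot\sC^\pm,\\
&\partial_t\bE-\nabla\times\bB=-\bj:=-\int v(F^+-F^-)\,dp,\qquad \partial_t\bB+\nabla\times\bE=0,\\
&\nabla\cdot\bE=\rho:=\int(F^+-F^-)\,dp,\qquad\nabla\cdot\bB=0 .
\end{aligned}
\end{equation}
The collisional flux is
$$
\sC^\pm(p)=\sum_{s=\pm}\int\Phi(p,q)\big(\nabla F^\pm(p)F^s(q)-F^\pm(p)\nabla F^s(q)\big)\,dq,
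$$
with the Belyaev-Budker kernel \eqref{kernel}. The wall reflects particles specularly and is a perfect conductor, so that $\bE\times n_x=0$ and $\bB\cdot n_x=0$ on $\partial\Omega$. The other physical constants are normalized.

Strain and Guo \cite{SG} proved the stability of the J\"uttner equilibrium for the RVML system in a periodic box. Motivated by tokamaks, Dong, Guo, Ouyang, and Yastrzhembskiy \cite{DGOY} obtained local well-posedness near equilibrium in bounded non-convex domains, and asymptotic stability followed in \cite{DGY}. If $\bb$ is curl-free and tangent to $\partial\Omega$, then $[F^\pm,\bE,\lambda\bb+\bB]$ solves the system of \cite{DGOY}.

These works concern plasmas that fill the vessel almost uniformly. A confined plasma is far from that state, and the basic question about it is how long it stays confined. Particles drift across field lines with speed $O(\lambda^{-1})$. Hence, drifts and self-generated convection could empty the device in a time of order $\lambda$, which is known as \emph{Bohm scaling}. Collisional transport theory \cite{HS} predicts the much longer time $\lambda^2$. That prediction rests on an expansion about a quiescent state, and so it does not exclude faster turbulent losses.

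Without collisions, strong field limits and confinement have been studied in simplified geometries (see, for example, \cite{GSR}, \cite{HK}, \cite{NNS}). With linear Fokker-Planck collisions, asymptotic models are derived in \cite{HR}, \cite{BV}, \cite{Vu}. The last two papers work on the time scale $\lambda$. Helander and Plunk \cite{HP} bounded the growth of instabilities in local gyrokinetic theory by means of its free energy. The role of Diophantine magnetic surfaces in the linear anisotropic heat equation was analyzed by Drivas, Ginsberg, and Grayer \cite{DGG}. We know of no earlier bound that excludes Bohm scaling for general three-dimensional solutions of \eqref{VML}.

In rough terms, our main result (Theorem \ref{thm1}) states that, for a generic field,
$$
\text{the net number of particles crossing a KAM surface in time $T$ is }O\Big(\frac{1+\sqrt T}{\lambda}\Big).
$$
This is the law of a diffusion with coefficient $\lambda^{-2}$. Theorem \ref{thm2} shows that temperature gradients disappear after the time $\lambda^2$, whatever the field. Since global regularity of \eqref{VML} is open for large data, both results are conditional, as are those of \cite{DV} and \cite{IS} on the Boltzmann equation. We assume that, near the surface, $F^\pm,\bE,\bB$ stay bounded, $F^\pm$ decay in $p$, and no vacuum forms. No bound on any derivative is assumed. In particular, fluctuations of order one are allowed at all scales.

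\section{Notation and conventions}

\begin{itemize}
\item \textit{Collision kernel.} With $g=p_0q_0-p\cdot q$,
\begin{equation}\label{kernel}
\begin{aligned}
&\Phi(p,q)=\frac{g^2}{p_0q_0(g^2-1)^{3/2}}\,S,\\
&S=(g^2-1)\mathbf 1_3-p\otimes p-q\otimes q+g(p\otimes q+q\otimes p).
\end{aligned}
\end{equation}
\item \textit{Entropy production.} With $w^\pm=\nabla_p\log F^\pm$,
$$
\sd(t,x)=\frac12\sum_{s,s'=\pm}\iint\big|\Phi^{1/2}\big(w^s(p)-w^{s'}(q)\big)\big|^2F^s(p)F^{s'}(q)\,dp\,dq .
$$
\item \textit{The confining field.} We write $\nabla=\nabla_x$ for functions of $x$, and
\begin{gather*}
h=1/\lambda,\qquad L=\bb\cdot\nabla,\qquad\hb=\bb/|\bb|,\qquad\ba=\bb/|\bb|^2,\\
\fq=\det\big(\nabla|\bb|^2,\ \nabla L|\bb|^2,\ \nabla L^2|\bb|^2\big).
\end{gather*}
The flow of $\bb$ is $Z_s$. The symbols $\parallel$ and $\perp$ refer to the direction $\hb$.
\item \textit{Transport operators.} When a species is fixed, we drop the superscript $\pm$, denote its charge by $e=\pm1$, and put
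$$
Y_0=\partial_t+v\cdot\nabla_x+e\lambda(v\times\bb)\cdot\nabla_p,\qquad Y=Y_0+e(\bE+v\times\bB)\cdot\nabla_p .
$$
\item \textit{Averaging in time.} By $u^\sharp$ we denote the convolution in $t$ with a fixed smooth probability density supported in $(-1,1)$. There is a bounded function $k(t)$ supported in $[-1,1]$ such that $u=u^\sharp+\partial_t(k*u)$.
\item \textit{Conventions.} The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L_2$ norm and pairing, and $B_R=\{|p|<R\}$. The constants $N$, $c$, and those implicit in $\lesssim$ and in the pointwise notation $O(\cdot)$ may depend on $\bb$, $\Omega$, and on $U$, $K$ from Assumption \ref{ass}. They never depend on $\lambda$, $T$, or the solution.
\end{itemize}

\section{Main results}

\begin{definition}
A \emph{solution} on $[0,T]$ is a triple $[F^\pm,\bE,\bB]$, $F^\pm\ge0$, with the following properties.
\begin{itemize}
\item[--] $F^\pm$, $\nabla_pF^\pm$, $D_p^2F^\pm$, $(\partial_t+v\cdot\nabla_x)F^\pm$ are locally in $L_2$, and $\bE,\bB\in L_2((0,T);W^1_2(\Omega))$.
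\item[--] The equations \eqref{VML} and the boundary conditions hold a.e.
\item[--] The continuity equation holds for each species, with no flux through $\partial\Omega$.
\item[--] The energy $\mathsf W=\sum_\pm\iint p_0F^\pm+\frac12\int(|\bE|^2+|\bB|^2)$ and the entropy $\mathsf H=\sum_\pm\iint F^\pm\log F^\pm$ satisfy $\mathsf W(t)\le\mathsf W(0)$ and $\mathsf H(t)+\int_0^t\int_\Omega\sd\le\mathsf H(0)$.
\end{itemize}
\end{definition}

Classical solutions that decay sufficiently fast in $p$ have all these properties.

\begin{assumption}\label{ass}
Let $U\Subset\Omega$ be open and $K\ge1$. We assume that $\mathsf W(0),\mathsf H(0)\le K$ and that, on $[0,T]\times U$,
\begin{equation}\label{bounds}
F^\pm\le Kp_0^{-6},\qquad\int F^\pm\,dp\ge K^{-1},\qquad|\bE|+|\bB|\le K .
\end{equation}
\end{assumption}

Since $F\log F\ge-p_0F-e^{-p_0-1}$, this assumption gives
\begin{equation}\label{H}
\int_0^T\int_\Omega\sd\,dx\,dt\lesssim1 .
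\end{equation}

\begin{definition}\label{KAM}
A torus $\cS\subset\Omega$ is a \emph{KAM surface} of $\bb$ if it has a neighborhood on which $\bb\ne0$ and which carries smooth coordinates $(\psi,\vartheta)\in(-1,1)\times\mathbb T^2$ with the following properties.
\begin{itemize}
\item[--] $\cS=\{\psi=0\}$, and $\psi<0$ inside $\cS$.
\item[--] There are a closed set $\cK$ having $0$ as a point of density, and a smooth function $\iota(\psi)$ with $\iota'\ne0$ and $\iota(0)\notin\mathbb Q$, such that $\bb$ is parallel to
$$
\bt=\partial_{\vartheta_1}+\iota(\psi)\partial_{\vartheta_2}\quad\text{whenever }\psi\in\cK .
$$
\end{itemize}
\end{definition}

No structure is required in the gaps of $\cK$ or elsewhere in $\Omega$. We can now state the main theorem.

\begin{theorem}[confinement]\label{thm1}
Let $\cS$ be a KAM surface and $U\Subset\Omega$ be any neighborhood of $\cS$. Suppose that
\begin{itemize}
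\item[$(i)$] $\fq\ne0$ at some point of $\cS$, in which case we put $\kappa=1/2$, or
\item[$(ii)$] $|\bb|$ is not constant on $\cS$, in which case we put $\kappa=3/4$.
\end{itemize}
Then there is a Lipschitz function $\chi:\Omega\to[0,1]$, equal on $\Omega\setminus U$ to the indicator of the inside of $\cS$, such that, for all $\lambda\ge1$, $T>0$, and all solutions satisfying Assumption \ref{ass},
\begin{equation}\label{main}
\Big|\iint\chi(x)\big(F^\pm(T)-F^\pm(0)\big)\,dx\,dp\Big|\le N\,\frac{1+T^\kappa}{\lambda}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Fix $U$ and $K$, and let $\lambda\to\infty$. If $T=o(\lambda^2)$ in case $(i)$, or $T=o(\lambda^{4/3})$ in case $(ii)$, then the number of particles of each species inside $\cS$ changes by $o(1)$ during $[0,T]$.
\end{corollary}

The next result goes in the opposite direction and holds for every field $\bb$.

\begin{theorem}[loss of confinement]\label{thm2}
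Let $U$ be a connected Lipschitz domain, let Assumption \ref{ass} hold with $T\ge\lambda^2$, and put $\Pi(t,x,p)=F^+(t,x,p)F^-(t,x,-p)$. Then, for every $R>0$,
$$
\frac1T\int_0^T\int_{U\times U\times B_R}|\Pi(t,x,p)-\Pi(t,y,p)|^2\,dx\,dy\,dp\,dt\le N(R)\frac{\lambda}{\sqrt T}.
$$
\end{theorem}

\begin{remark}
For local equilibria $F^\pm=\exp(\alpha^\pm+\beta\cdot p-\gamma p_0)$, one has $\Pi=\exp(\alpha^++\alpha^--2\gamma p_0)$. Thus, for $T\gg\lambda^2$, the temperature $1/\gamma$ and the total chemical potential become uniform. For a neutral plasma at rest, this means that the density becomes uniform as well. In this sense, the time $\lambda^2$ in case $(i)$ is optimal. Theorem \ref{thm2} says nothing about separation of charges.
\end{remark}

\begin{remark}[examples]
An axisymmetric tokamak field with magnetic shear satisfies Definition \ref{KAM} with $\cK=(-1,1)$. Case $(ii)$ applies to it, and the solution does not have to be axisymmetric. By KAM theory \cite{Po}, small perturbations of such a field keep a set of KAM surfaces of positive measure.

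The function $\fq$ vanishes if some nonvanishing vector field commutes with $\bb$ and preserves $|\bb|$. A curl-free $\bb$ is analytic, so that case $(i)$ holds on almost every KAM surface unless $\fq\equiv0$. For instance, take a sheared axisymmetric curl-free field and add $\varepsilon(x_1,2x_2,-3x_3)$ to it. Then $\fq(x)$ is a polynomial in $\varepsilon$ whose leading coefficient is a nonzero multiple of $x_1x_2x_3$. Hence, $\fq\not\equiv0$ for all small $\varepsilon\ne0$.
\end{remark}

\begin{remark}
We do not prove that \eqref{bounds} propagates. Theorem \ref{thm1} says that any faster loss of plasma must be accompanied by a failure of these bounds arbitrarily close to $\cS$. We also do not claim that the exponent in case $(ii)$ is sharp.
\end{remark}

Theorem \ref{thm1} is a consequence of two propositions. By a \emph{shell} we mean a set $V=\{\psi_-\le\psi\le\psi_+\}\subset U$, where $\psi_-<0<\psi_+$ and $\psi_\pm\in\cK$. Shells are invariant under $Z_s$ and can be arbitrarily thin. The function $\beta(t,x)$ below is defined in Lemma \ref{loc} and measures the mean velocity of the plasma. In both propositions, Assumption \ref{ass} holds, $\lambda$ is large, and $T\le\lambda^2$.

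\begin{proposition}[damping of flows]\label{flow}
There is a shell $V$ such that $\|\beta\|_{L_2((0,T)\times V)}$ is at most $N$ in case $(i)$ and at most $N(1+T^{1/4})$ in case $(ii)$.
\end{proposition}

\begin{proposition}[flux inequality]\label{flux}
For any shell $V$, there is $\chi$ as in Theorem \ref{thm1} such that the left-hand side of \eqref{main} is at most
$$
Nh\big(1+\eta\sqrt T\big),\qquad\eta=1+\|\beta\|_{L_2((0,T)\times V)}.
$$
\end{proposition}

\section{Method of the proof and organization of the paper}

The only quantity that we control uniformly in time is the entropy production \eqref{H}. The drift flux through a surface has size $h$. We show that its leading part cancels, up to an error that is \emph{linear} in $\sqrt\sd$ and $h$. The Cauchy-Schwarz inequality in time then yields $h\sqrt T$.

\textit{Issue 1: absence of regularity.} The moment equations are nonlinear, and we have no compactness with which to handle products. We work instead with a truncation of $\log F$. Its macroscopic part $\alpha+\beta\cdot p-\gamma p_0$ solves equations whose principal part is linear, and Korn's inequality makes it regular at the Larmor scale $h$. Test functions of the guiding center then give equations along field lines at all larger scales. Korn's inequality was used to study large-time kinetic behavior in \cite{DV}. Our lower bound for $\sd$ adapts an argument of Desvillettes \cite{De} (see also \cite{ST}).

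\textit{Issue 2: flows.} Collisions do not see a common velocity of the two species. We prove that, up to controlled errors, $\beta$ commutes with $\bb$ and is orthogonal to $\nabla|\bb|$. This linear system along field lines is observable if $\fq\not\equiv0$ on $\cS$. The result is a nonlinear and quantitative form of the physical principle that rotation is damped in a field without symmetry \cite{He}, \cite{HSi}.

\textit{Issue 3: resonances.} The cancellation of the drift flux requires inverting $L$, which is impossible near rational surfaces. We take $\chi$ to be a devil's staircase whose gradient lives on Diophantine tori. Such profiles were proposed by Grad \cite{Gr} for the equilibrium pressure (see also \cite{KH}). Here the staircase is a test function. Gauss's law gives the electric potential two derivatives, and averaging the small divisors over $\psi$ shows that two derivatives suffice.

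Section \ref{s5} contains the macroscopic equations. Propositions \ref{flow} and \ref{flux} are proved in Sections \ref{s6} and \ref{s7}, and the theorems in Section \ref{s8}. The appendices treat the collision operator, the potentials, and the small divisors.

\section{Macroscopic equations}\label{s5}

\subsection{Local equilibrium}
The following lemma is proved in Appendix \ref{A}.

\begin{lemma}\label{loc}
There are smooth functions $H$ on $[0,\infty)$ and $\fg\ge c$ on $\bR$, depending only on $K$, and measurable functions $\alpha^\pm,\beta,\gamma=O(1)$ on $(0,T)\times U$ such that, for $G=H(F)$ and a.e. $(t,x)$,
\begin{align}
&\|G-(\alpha+\beta\cdot p-\gamma p_0)\|_{W^1_2(B_1)}\lesssim\sqrt\sd,\label{l1}\\
&\|F-\exp(\alpha+\beta\cdot p-\gamma p_0)\|_{L_2(B_R)}\le N(R)\sqrt\sd,\label{l2}\\
&|\fg(\gamma)-\gamma|+\int p_0\big|F-\exp(\alpha-\fg(\gamma)p_0)\big|\,dp\lesssim\sqrt\sd+|\beta|,\label{l3}\\
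&\|\sC\|_{L_1(\bR^3)}+\|\sC\|_{L_2(B_1)}\lesssim\sqrt\sd.\label{l4}
\end{align}
Moreover, on $B_1$ one has $\sC=\sigma\nabla_pF+O(1)$ with a matrix $c\le\sigma\le N$.
\end{lemma}

\begin{lemma}\label{master}
Let $\theta$ be a Lipschitz function with compact support in $I\times U\times B_1$, where $I\subset(0,T)$ is an interval. Put $\cN(\theta)=\|\theta\|+\|\nabla_p\theta\|+\|Y_0\theta\|$. Then
\begin{equation}\label{M}
\big|-\langle G,Y_0\theta\rangle+e\langle(\bE+v\times\bB)\cdot(\beta-\gamma v),\theta\rangle\big|\lesssim\|\sqrt\sd\|_{L_2(I\times U)}\,\cN(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Testing $YF=\nabla_p\cdot\sC$ with $F\theta^2$ gives $\int\sC\cdot\nabla_p(F\theta^2)=\int F^2\theta\,Y\theta$. By the last assertion of Lemma \ref{loc} and \eqref{bounds}, we get $\|\theta\nabla_pF\|\lesssim\cN(\theta)$. Therefore, by \eqref{l4},
$$
\langle YG,\theta\rangle=-\int\sC\cdot\big(H'(F)\nabla_p\theta+H''(F)\theta\nabla_pF\big)
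$$
is bounded by the right-hand side of \eqref{M}. Finally, \eqref{l1} allows us to replace $\nabla_pG$ with $\beta-\gamma v$ in the force term.
\end{proof}

\begin{lemma}\label{killing}
Each of the distributions
\begin{gather}
\partial_t\gamma,\qquad\partial_t\beta-\nabla\gamma,\qquad\partial_i\beta_j+\partial_j\beta_i,\label{k1}\\
\partial_t\alpha+e\bE\cdot\beta,\qquad\nabla\alpha+e(\lambda\bb+\bB)\times\beta-e\gamma\bE,\label{k2}
\end{gather}
denoted by $\mathsf R$, satisfies, for all $\xi\in C_0^\infty(I\times U)$,
$$
|\langle\mathsf R,\xi\rangle|\lesssim\|\sqrt\sd\|_{L_2(I\times U)}\big(\|\nabla_{t,x}\xi\|+\lambda\|\xi\|\big).
$$
\end{lemma}

\begin{proof}
Take $\theta=\xi p_0\phi(p)$ in \eqref{M} and replace $G$ with $\alpha+\beta\cdot p-\gamma p_0$ by \eqref{l1}. The expression tested against $\xi\phi$ is then a linear combination of $p_0^2$, $p_0p_i$, $p_ip_j$ $(i\le j)$, $p_0$, $p_i$. Its coefficients are \eqref{k1}--\eqref{k2}, up to constant factors. These fourteen functions are linearly independent on $B_1$, so we may let $\phi\in C_0^\infty(B_1)$ run through a dual basis.
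\end{proof}

\subsection{Regularity at the Larmor scale}
From here to the end of Section \ref{s7}, $\lambda$ is large, $T\le\lambda^2$, and we work on compact subsets of $U$ where $\bb\ne0$. We write $\cO(\mu)$ for a function whose $L_2$ norm over $(N,T-N)$ times the spatial set in question is at most $N\mu$. For functions of $p$, the norm includes $B_1$. The width $N$ of the two excluded time layers may grow finitely many times. Note that
\begin{equation}\label{conv}
\sqrt\sd=\cO(1),\qquad O(1)=\cO(\sqrt T),\qquad O(h)=\cO(1).
\end{equation}

\begin{lemma}\label{larmor}
After changing $\alpha^\pm,\beta,\gamma$ by $\cO(1)$, we may assume that they are smooth and bounded, that $h\nabla\alpha=O(1)$, and that
\begin{equation}\label{reg}
h\nabla_{t,x}(\beta,\gamma),\quad h\partial_t\alpha,\quad h^2D^2_{t,x}\alpha,\quad h\nabla\alpha+e\,\bb\times\beta\quad\text{are }\cO(1).
\end{equation}
Moreover, $\bb\times\beta=\cO(1+T^{1/4})$.
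\end{lemma}

\begin{proof}
Multiply $\alpha^\pm,\beta,\gamma$ by a cutoff in $(t,x)$ with bounded derivatives. Let $z\in\bR^4$ be the Fourier variable and $[u]_j=\|(|z|/(\lambda+|z|))^j\hat u\|$. Commutators with the cutoff, and the terms of \eqref{k2} containing $\bE$ or $\bB$, are bounded and so have $L_2$ norm at most $N\lambda$. Thus, by Lemma \ref{killing} and \eqref{H}, the expressions \eqref{k1}, $\partial_t\alpha$, and $\nabla\alpha+e\lambda\bb\times\beta$ all satisfy $\|(\lambda+|z|)^{-1}\hat{\mathsf R}\|\lesssim1$.

The system \eqref{k1} is the symmetric gradient of $(-\gamma,\beta)$ in $\bR^4$, and it is elliptic. Hence, $[\beta]_1+[\gamma]_1\lesssim1$. Since $[u]_1$ is comparable to $\inf_{u'}(\|u-u'\|+h\|\nabla_{t,x}u'\|)$, we also have $[\bb\times\beta]_1\lesssim1$. The equations for $\alpha$ now give $[\alpha]_2\lesssim1$.

Replace all these functions with their convolutions with a radial mollifier of width $h$ in $\bR^4$. Its symbol $m$ satisfies $|1-m|\lesssim(|z|/(\lambda+|z|))^2$ and decays rapidly in $h|z|$. This proves \eqref{reg}. The last assertion follows from $\|h\nabla\alpha\|^2\lesssim\|\alpha\|\,\|h^2D^2\alpha\|\lesssim\sqrt T$.
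\end{proof}

We use the regularized functions from now on. The bound \eqref{l3} holds for them with $\sqrt\sd$ replaced by $\cO(1)$, and \eqref{M} holds with the right-hand side $\cN(\theta)$. The $L_2$ norms of $\beta$ in Propositions \ref{flow} and \ref{flux} change by at most $N$.

\subsection{Equations for the guiding center}
Put
$$
\br=eh\,p\times\ba(x),\qquad X=x+\br .
$$
If $h|p|$ is small, then $x\mapsto X$ is a diffeomorphism with Jacobian $1+O(hp_0)$. Since $v+(v\times\bb)\times\ba=(v\cdot\hb)\hb$, Taylor's formula gives
\begin{equation}\label{drift}
\begin{aligned}
&Y_0X=\big((v\cdot\hb)\hb\big)(X)+h\bW(X,p)+O(h^2p_0^2),\\
&e\bW=(v\cdot\nabla)(p\times\ba)-\big((p\times\ba)\cdot\nabla\big)\big((v\cdot\hb)\hb\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{gc}
Let $O$ be an open set, and let $\eta$ be $1$ plus the $L_2$ norm of $\beta$ over $(0,T)$ times the $Nh$-neighborhood of $O$. For $\xi\in C_0^\infty((N,T-N)\times O)$, put $\|\xi\|_*=\|\xi\|+\|\partial_t\xi\|+\|L\xi\|+h\|\nabla\xi\|$. Then, with constants independent of $O$,
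\begin{align}
&|\langle\mathsf R,\xi\rangle|\lesssim\|\xi\|_*+\eta h\|\nabla\xi\|,&&\mathsf R=\partial_t\gamma,\ \ \partial_t(\bb\cdot\beta)-L\gamma,\ \ \bb\cdot L\beta,\ \ \beta\cdot\nabla|\bb|^2,\label{g1}\\
&|\langle\mathsf R,\xi\rangle|\lesssim\eta\|\xi\|_*,&&\mathsf R=\partial_t\alpha,\ \ L\alpha-e\gamma\,\bb\cdot\bE.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
Write $D=\hb\cdot\nabla$. In \eqref{M}, we take
$$
\theta=\xi(t,X)\,p_0\,\phi\big(p_0,p\cdot\hb(X)\big),
$$
where $\phi$ is smooth and supported where $|p|<1$. By \eqref{drift} and $Y_0(p\cdot\hb(X))=O(1)$, we have $\cN(\theta)\lesssim\|\xi\|_*$.

\textbf{Step 1: transport terms.} By Taylor's formula and \eqref{reg},
$$
\alpha(t,X)=\alpha(t,x)+\br\cdot\nabla\alpha+\cO(1)=\alpha(t,x)+p\cdot\beta_\perp+\cO(1).
$$
Hence, with $y=\ba\cdot\beta$, we have $G=G_0+\cO(1)$, where
$$
G_0=\alpha(t,X)+y(t,X)\,p\cdot\bb(x)-\gamma(t,X)p_0 .
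$$
We may therefore replace $-\langle G,Y_0\theta\rangle$ with $\langle Y_0G_0,\theta\rangle$. By \eqref{drift} and \eqref{reg},
\begin{align*}
Y_0G_0={}&(\partial_t+v_\parallel D)(\alpha-\gamma p_0)+(p\cdot\bb)(\partial_t+v_\parallel D)y\\
&+y\,p\cdot(v\cdot\nabla)\bb-e\bW\cdot(\bb\times\beta)+\cO(1),
\end{align*}
with all functions evaluated at $(t,X)$. Each term is $\cO(\lambda)$. For $D\alpha$, this follows from \eqref{reg} and $\bb\cdot(\bb\times\beta)=0$. Thus, we may change variables $x\mapsto X$ and replace the Jacobian with $1$.

At fixed $X$, the test function is invariant under rotations of $p$ about $\hb$, so we may average over them. Since $\nabla\cdot\bb=0$, the averages are
\begin{align*}
p\cdot(p\cdot\nabla)\bb&\ \longmapsto\ \big(p_\parallel^2-\tfrac12|p_\perp|^2\big)D|\bb|,\\
\big((p\cdot\nabla)(p\times\ba)\big)\cdot(\bb\times\beta)&\ \longmapsto\ p_\parallel^2\,\beta\cdot D\hb+\tfrac12|p_\perp|^2\,\beta_\perp\cdot\nabla\log|\bb| .
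\end{align*}
The second term of $\bW$ contributes a function that is odd in $p_\perp$. Consequently, the average of $p_0Y_0G_0$ is, up to $\cO(1)$,
\begin{equation}\label{avg}
\begin{aligned}
p_0\partial_t\alpha+p_\parallel D\alpha-p_0^2\partial_t\gamma&+p_0p_\parallel\big(\partial_t(\hb\cdot\beta)-D\gamma\big)\\
&+p_\parallel^2\,\hb\cdot D\beta-\tfrac12|p_\perp|^2\,\beta\cdot\nabla\log|\bb| .
\end{aligned}
\end{equation}

\textbf{Step 2: the term $-e\gamma\,\bE\cdot v$.} We cannot replace $\bE(t,x)$ with $\bE(t,X)$, since the field may oscillate at the scale $h$. We use Faraday's law instead. Put $Y'=Y_0-\partial_t$, $x_s=x+s\br$, and $\Psi=\int_0^1\bE(t,x_s)\cdot\br\,ds$. Then $Y'x_s=O(1)$, and
$$
Y'\Psi=\bE(t,X)\cdot Y'X-\bE(t,x)\cdot v+\int_0^1(\nabla\times\bE)(t,x_s)\cdot(Y'x_s\times\br)\,ds .
$$
Since $\nabla\times\bE=-\partial_t\bB$ and $\bE,\bB$ are bounded, we obtain
$$
\bE(t,x)\cdot v=(\bE\cdot\hb)(t,X)\,v_\parallel+O(h)+Y_0O(h)+\partial_tO(h).
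$$
Replace $\gamma(t,x)$ with $\gamma(t,X)$, which costs $\cO(1)$, and move $Y_0$ and $\partial_t$ onto $\gamma(t,X)\theta$. By \eqref{reg} and \eqref{conv}, the errors are at most $N\|\xi\|_*$. This step adds $-e\,p_\parallel\gamma\,\bE\cdot\hb$ to \eqref{avg}.

\textbf{Step 3: the term $e(\bE+v\times\bB)\cdot\beta$.} Here we keep the variable $x$ and replace $X$ with $x$ in $\theta$. The error is at most $N\eta h(\|\nabla\xi\|+\|\xi\|)$, and $\eta h\lesssim1$. After averaging, this step adds $e\,p_0\,\bE\cdot\beta+e\,p_\parallel\,\hb\cdot(\bB\times\beta)$ to \eqref{avg}.

\textbf{Step 4: conclusion.} The six functions $p_0$, $p_\parallel$, $p_0^2$, $p_0p_\parallel$, $p_\parallel^2$, $|p_\perp|^2$ are linearly independent. Choose $\phi$ from a dual basis, and multiply $\xi$ by powers of $|\bb|$. The last four coefficients give \eqref{g1}. The first two give \eqref{g2}, because the terms from Step 3 are $\cO(\eta)$.
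\end{proof}

\subsection{Calculus along field lines}
We denote by $\cE(\mu)$ the class of distributions of the form
$$
\cO(\mu)+\partial_t\cO(\mu)+L\cO(\mu).
$$
It is preserved by multiplication by smooth functions of $x$. For $\delta\in(0,1]$, let $M_\delta$ be a standard mollification in $x$ of width $h/\delta$. Put $[\bb,\beta]=L\beta-(\beta\cdot\nabla)\bb$.

\begin{lemma}\label{E}
Define $\eta$ as in Lemma \ref{gc}, using the $(Nh/\delta)$-neighborhood of $O$, and let $\mu=\delta^{-1}+\delta\eta$. Then on $O$, with constants independent of $O$ and $\delta$,
\begin{equation}\label{e1}
\partial_t\gamma,\quad\partial_t(\bb\cdot\beta)-L\gamma,\quad\partial_t(\bb\times\beta),\quad[\bb,\beta],\quad\beta\cdot\nabla|\bb|^2\quad\in\cE(\mu).
\end{equation}
Furthermore, with $\sE=eM_1(\gamma\,\bb\cdot\bE)$,
\begin{equation}\label{e2}
\partial_t\gamma,\quad L\gamma,\quad\partial_t\alpha,\quad L\alpha-\sE\quad\in\cE(\eta).
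\end{equation}
\end{lemma}

\begin{proof}
We have the $L_2$ operator bounds
$$
\|[L,M_\delta]\|\lesssim1,\qquad\|h\nabla M_\delta\|+\|[L,h\nabla M_\delta]\|\lesssim\delta,
$$
by Friedrichs' commutator lemma. Also, if $h\nabla u=\cO(\nu)$, then $u-M_\delta u$ and $[L,M_\delta]u$ are $\cO(\nu/\delta)$. In that case,
\begin{equation}\label{remove}
(1-M_\delta)u,\quad(1-M_\delta)\partial_tu,\quad(1-M_\delta)Lu\quad\in\cE(\nu/\delta).
\end{equation}

By the Hahn-Banach theorem, the distributions in \eqref{g1} lie in $\cE(1)+h\nabla\cdot\cO(\eta)$, and those in \eqref{g2} lie in $\cE(\eta)+h\nabla\cdot\cO(\eta)$. Applying $M_\delta$ and then using \eqref{remove} and \eqref{reg}, we see that the four expressions in \eqref{g1} belong to $\cE(\mu)$. Taking $\delta=1$ and using $h\nabla\alpha=\cO(\eta)$, we obtain \eqref{e2} in the same way.

It remains to treat $\bb\times\beta$. Put $\mathbf g=h\nabla\alpha$, so that $\mathbf g=-e\,\bb\times\beta+\cO(1)$ and $h\nabla\mathbf g=\cO(1)$. The operator $h\nabla M_\delta$ maps the distributions in \eqref{g2} into $\cE(\delta\eta)$. By Faraday's law,
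$$
\nabla(\bb\cdot\bE)=L\bE-\bb\times\partial_t\bB+O(1),
$$
and so $h\nabla(\gamma\,\bb\cdot\bE)\in\cE(1)$ by \eqref{reg}. Hence, by \eqref{remove}, both $\partial_t\mathbf g$ and $h\nabla L\alpha=L\mathbf g+\mathbf g_j\nabla\bb_j$ lie in $\cE(\mu)$. Since $\nabla\cdot\bb=0$, we have the identity
$$
L(\bb\times\beta)+(\bb\times\beta)_j\nabla\bb_j=\bb\times[\bb,\beta].
$$
Thus, $\partial_t(\bb\times\beta)$ and $\bb\times[\bb,\beta]$ are in $\cE(\mu)$. So is $\bb\cdot[\bb,\beta]=\bb\cdot L\beta-\frac12\beta\cdot\nabla|\bb|^2$.
\end{proof}

Let $\fm$ be a smooth radial probability density on $\bR^2$ with small support. Let $\fn$ be the radial solution of $\Delta\fn=\delta_0-\fm$ that vanishes outside a disc containing this support. For a kernel $\mathfrak k$ on $\bR^2$, put
$$
\mathfrak k\star u(t,x)=\iint\mathfrak k(\tau,s)\,u(t-\tau,Z_{-s}x)\,d\tau\,ds .
$$
In flow-box coordinates, $L=\partial_s$ and $\star$ is a convolution in $(t,s)$. The derivatives of $\fn$ of order at most two have bounded Fourier transforms, and $\nabla\fn\in L_1$. Therefore,
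\begin{equation}\label{par}
\begin{aligned}
&u=\fm\star u+\fn\star(\partial_t^2+L^2)u,\\
&u\in\cE(\mu)\ \Longrightarrow\ \fm\star u,\ \ \partial_t\fn\star u,\ \ L\fn\star u\ \text{ are }\cO(\mu).
\end{aligned}
\end{equation}

\section{Proof of Proposition \ref{flow}}\label{s6}

\textbf{Step 1: observability.} Put $c_s(x)=\nabla(|\bb|^2\circ Z_s)(x)$ and
$$
\mathcal G(x)=\int\varrho(s)\,c_s(x)\otimes c_s(x)\,ds,
$$
where $\varrho$ is smooth, positive on $(-\ell,\ell)$, and zero elsewhere. Every orbit in $\cS$ is dense in $\cS$. In case $(i)$, compactness gives $\ell$ such that each of these orbits meets $\{\fq\ne0\}$ within time $\ell$.

Suppose that $x\in\cS$ and $\mathcal G(x)z=0$. Then $c_s(x)\cdot z=0$ for $|s|<\ell$. Differentiating in $s$, we find that $DZ_s(x)z$ is orthogonal to $(\nabla L^j|\bb|^2)(Z_sx)$ for $j=0,1,2$. This forces $z=0$. Thus, $\mathcal G\ge c$ in a neighborhood of $\cS$.

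In case $(ii)$, $L|\bb|^2\not\equiv0$ on $\cS$, and $c_s(x)\cdot\bb(x)=(L|\bb|^2)(Z_sx)$. For large $\ell$, we get $\bb\cdot\mathcal G\bb\ge c$ near $\cS$.

Fix a shell $V$ inside this neighborhood, let $V_r$ be the $r$-neighborhood of $V$, and put $\mathsf B(r)=\|\beta\|_{L_2((0,T)\times V_r)}$. Since $V$ is invariant, $Z_s(V_r)\subset V_{Nr}$ for bounded $s$ and small $r$. Hence, there are $\Lambda>1$ and $r_0>0$ with the following property. For $h/\delta\le r\le r_0$, the relations \eqref{e1} hold along all orbits of length $\ell+1$ starting in $V_r$, with
$$
\mu=\delta^{-1}+\delta\,\mathsf B(\Lambda r)+\mu_0 .
$$
Here we put $\mu_0=0$ in case $(i)$ and $\mu_0=T^{1/4}$ in case $(ii)$.

\textbf{Step 2: $\beta\in\cE(\mu)$.} Consider case $(i)$. By \eqref{e1}, subtracting a term $\cO(\mu)$ from $\beta$ gives a field $\beta'$ with
$$
[\bb,\beta']=\cO(\mu)+\partial_t\cO(\mu),\qquad\beta'\cdot\nabla|\bb|^2\in\cE(\mu).
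$$
The derivative in $s$ of $(DZ_s)^{-1}\beta'(t,Z_sx)$ is $(DZ_s)^{-1}[\bb,\beta'](t,Z_sx)$, and $Z_s$ preserves volume. Therefore,
$$
c_s(x)\cdot\beta'(t,x)=(\beta'\cdot\nabla|\bb|^2)(t,Z_sx)+\cO(\mu)+\partial_t\cO(\mu).
$$
Multiply by $\varrho(s)c_s(x)$ and integrate in $s$. The operator $L$ becomes $\partial_s$ and is integrated by parts. We get $\mathcal G\beta'=\cO(\mu)+\partial_t\cO(\mu)$, and so $\beta\in\cE(\mu)$.

In case $(ii)$, Lemma \ref{larmor} gives $\beta=y\bb+\cO(\mu)$ with $y=\ba\cdot\beta$. Then \eqref{e1} shows that $Ly\in\cE(\mu)$, and we may take $\beta'$ parallel to $\bb$. The same argument applies, since now only $\bb\cdot\mathcal G\bb\ge c$ is needed.

\textbf{Step 3: $\beta=\cO(\mu)$.} By Step 2 and \eqref{e1}, the distributions $u$ and $Lu$ lie in $\cE(\mu)$ both for $u=\bb\times\beta$ and for $u=\bb\cdot\beta$. In the first case, $\partial_tu\in\cE(\mu)$ as well. In the second,
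$$
(\partial_t^2+L^2)u=\partial_t(\partial_tu-L\gamma)+L(\partial_t\gamma)+L(Lu).
$$
In both cases, \eqref{par} gives $u=\cO(\mu)$ on $V_r$.

\textbf{Step 4: absorption.} The excluded time layers contribute at most $N$ to $\mathsf B(r)$. We have proved that
$$
\mathsf B(r)\le N_1(\delta^{-1}+\mu_0)+N_1\delta\,\mathsf B(\Lambda r),\qquad h/\delta\le r\le r_0,
$$
where $N_1\ge1$ and $\Lambda$ do not depend on $\delta$. Fix $\delta=(N_1\Lambda)^{-1}$ and iterate, starting from $r=h/\delta$, until the radius exceeds $r_0$. Since $\mathsf B\lesssim\sqrt T$, we obtain
$$
\mathsf B(h/\delta)\lesssim1+\mu_0+h\sqrt T\lesssim1+\mu_0 .\qquad\qed
$$

\section{Proof of Proposition \ref{flux}}\label{s7}

Almost every number is Diophantine with exponent $2$, and $\iota'\ne0$. Hence, there is a compact set $\cK_0\subset\cK\cap(\psi_-,\psi_+)$ of positive measure on which
\begin{equation}\label{dio}
|l_1+\iota(\psi)l_2|\ge c_0|l|^{-2},\qquad l\in\mathbb Z^2\setminus\{0\}.
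\end{equation}
Put $\chi=|\cK_0\cap(\psi,1)|/|\cK_0|$ in $V$, and extend it by $1$ inside and by $0$ outside. Its derivative $\chi'$ with respect to $\psi$ is a multiple of the indicator of a set invariant under $Z_s$. In particular, $L\chi'=0$ in the sense of distributions.

All estimates below are made in a fixed neighborhood of $\{\psi\in\cK_0\}$ lying well inside $V$. We fix a cutoff $\varrho(t)$ with bounded derivative that vanishes on the excluded time layers and equals $1$ outside slightly wider ones. We abbreviate
$$
\int_\chi u=\iint\varrho(t)\,\chi'(\psi)\,u\,dx\,dt .
$$
We write $I\approx I'$ if $|I-I'|\lesssim1+\eta\sqrt T$. Note that $\int_\chi\cO(\eta)\approx0$.

\textbf{Step 1: the drift flux.} Let $\varsigma$ be a smooth radial cutoff, equal to $1$ near the origin and with small support. Define $\Theta=\chi(x+\varsigma(hp)\br)$ in $V$ and $\Theta=\chi(x)$ elsewhere. Then $\Theta-\chi=O(hp_0)$ and $\nabla_p\Theta=O(h)$, and both vanish outside $V$. We have
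$$
\frac d{dt}\iint F\Theta=\iint F\,Y\Theta-\iint\sC\cdot\nabla_p\Theta .
$$
By \eqref{l4} and \eqref{H}, the time integral of the last term is $O(h\sqrt T)$. Where $\varsigma(hp)\ne1$, we have $Y\Theta=O(1)$, and this region has mass $O(h^3)$ by \eqref{bounds}.

Elsewhere, $\Theta=\chi(X)$, and $\bb\cdot\nabla\psi=0$ wherever $\chi'\ne0$. Hence, by \eqref{drift},
$$
Y\Theta=h\,(\chi'\nabla\psi)(X)\cdot\big[\bW(X,p)+(\bE+v\times\bB)(t,x)\times\ba(X)\big]+O(h^2p_0^2).
$$
Since $Th\le\sqrt T$, it suffices to show that $I\approx0$, where $I$ is the integral of
$$
\varrho F\,(\chi'\nabla\psi)(X)\cdot\big[\bW(X,p)+(\bE+v\times\bB)(t,x)\times\ba(X)\big]
$$
over $t$, $x$, and $\{\varsigma(hp)=1\}$.

Put $J=\exp(\alpha-\fg(\gamma)p_0)$. By \eqref{l3}, we may replace $F$ with $J(t,x,p)$. Since $h\nabla(\alpha,\gamma)=\cO(\eta)$ and $J$ decays exponentially in $p$, we may replace $J(t,x,p)$ with $J(t,X,p)$, change variables $x\mapsto X$, and drop the Jacobian.

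Next, we replace the fields at $x$ with the fields at $X$. For $u=\bE,\bB$, write $u=u^\sharp+\partial_t(k*u)$. By Lemma \ref{pot}$(i)$, the increments of $u^\sharp$ and $k*u$ between $x$ and $X$ have $L_2$ norm in $(t,x)$ at most $Nhp_0\sqrt T$. For the first, this is enough. For the second, we integrate by parts in $t$ and use $\partial_t(\alpha,\gamma)=\cO(\lambda)$. In both cases, the error is at most $N(1+\sqrt T)$.

Now $J$ is radial in $p$ at fixed $X$, and we may extend the $p$-integral to $\bR^3$. The term $v\times\bB$ is odd in $p$. The second term of $\bW$, multiplied by $\nabla\psi$, is odd in $p_\perp$. The spherical average of $(v\cdot\nabla)(p\times\ba)$ is $\frac{|p|^2}{3p_0}\nabla\times\ba$. Put
\begin{gather*}
\bZ=\ba\times\nabla\psi,\qquad n(\alpha,\gamma)=\int\exp(\alpha-\gamma p_0)\,dp,\\
P(\alpha,\gamma)=\int\frac{|p|^2}{3p_0}\exp(\alpha-\gamma p_0)\,dp=\frac n\gamma .
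\end{gather*}
Since $\nabla\psi\cdot(\nabla\times\ba)=\nabla\cdot\bZ$, we conclude that
\begin{equation}\label{I}
eI\approx\int_\chi\big(P\,\nabla\cdot\bZ+e\,n\,\bE\cdot\bZ\big),
\end{equation}
where $n$ and $P$ are evaluated at $(\alpha,\fg(\gamma))$. The field $\bZ$ is tangent to the level sets of $\psi$.

\textbf{Step 2: smoothing along field lines.} To use the chain rule, we need versions of $\alpha$ and $\gamma$ that satisfy \eqref{e2} in a strong sense. Put
$$
\bar\gamma=\fg(\fm\star\gamma),\qquad\bar\alpha=\fm\star\alpha+L\fn\star\sE .
$$
These functions are bounded, and their derivatives $\partial_t$ and $L$ are $\cO(\sqrt T)$. By \eqref{par}, \eqref{e2}, \eqref{l3}, and \eqref{reg},
\begin{equation}\label{bar}
\begin{gathered}
\bar\gamma-\gamma,\quad\bar\gamma-\fg(\gamma),\quad\partial_t\bar\gamma,\quad L\bar\gamma,\quad h\nabla\bar\gamma,\quad\bar\alpha-\alpha\quad\text{are }\cO(\eta),\\
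\partial_t\bar\alpha\in\cE(\eta).
\end{gathered}
\end{equation}
In particular, we may evaluate $n$ and $P$ in \eqref{I} at $(\bar\alpha,\bar\gamma)$.

We claim that
\begin{equation}\label{ohm}
L\bar\alpha^\sharp=e\bar\gamma\,\bb\cdot\bE^\sharp+\cO(\eta).
\end{equation}
Put $\mathsf R=L\alpha-\sE\in\cE(\eta)$. The first line of \eqref{par} gives
$$
L\bar\alpha=\sE+\fm\star\mathsf R-\partial_t(\partial_t\fn\star\sE).
$$
By the second line, $\fm\star\mathsf R$ and $\partial_t\fn\star\sE=L\fn\star\partial_t\alpha-\partial_t\fn\star\mathsf R$ are $\cO(\eta)$. Hence, $L\bar\alpha^\sharp=\sE^\sharp+\cO(\eta)$. In $\sE^\sharp=eM_1(\gamma\,\bb\cdot\bE)^\sharp$, we replace $\gamma$ with $\bar\gamma$, take $\bar\gamma$ out of the time average, and remove $M_1$. By \eqref{bar} and Lemma \ref{pot}$(i)$, each operation costs $\cO(\eta)$. This proves \eqref{ohm}.

\textbf{Step 3: removal of the inductive field.} By \eqref{l3}, $\bj=\cO(\eta)$. Lemma \ref{pot} then provides potentials $\varphi$ and $\bA$ such that
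$$
\bE=-\nabla\varphi-\partial_t\bA'+\cO(\eta),\qquad\bA':=\bA-k*\bE .
$$
The field $\bA'$ is bounded, and $\partial_t\bA'$ and $L\bA'$ are $\cO(\sqrt T)$. In $\int_\chi n\,\partial_t\bA'\cdot\bZ$, we integrate by parts in $t$. The terms containing $\varrho'$ or $\partial_t\bar\gamma$ are $\approx0$. The remaining term is the pairing of $\partial_t\bar\alpha\in\cE(\eta)$ with $\varrho\chi'n\,\bA'\cdot\bZ$. The latter function and its derivatives $\partial_t$ and $L$ are $\cO(1+\sqrt T)$, because $L\chi'=0$. Thus, this term is also $\approx0$, and
\begin{equation}\label{I2}
eI\approx\int_\chi\big(P\,\nabla\cdot\bZ-e\,n\,\bZ\cdot\nabla\varphi\big).
\end{equation}

Next, we replace $\bar\alpha$ with $\bar\alpha^\sharp$ in \eqref{I2}. By \eqref{bar},
$$
\bar\alpha-\bar\alpha^\sharp=k*\partial_t\bar\alpha=\cO(\eta)+L\cO(\eta).
$$
The change in the integrand is $(\bar\alpha-\bar\alpha^\sharp)u$, where $u$ is a smooth function of $x,\bar\alpha,\bar\alpha^\sharp,\bar\gamma,\nabla\varphi$. By the bounds on $\varphi$, both $u$ and $Lu$ are $\cO(\sqrt T)$. Integrating $L$ by parts, we see that \eqref{I2} also holds with $n$ and $P$ evaluated at $(\bar\alpha^\sharp,\bar\gamma)$.

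\textbf{Step 4: cancellation.} We now work on $\{\psi\in\cK_0\}$, where $\cL=\bt\cdot\nabla$ is a bounded multiple of $L$. Put $a=\bar\alpha^\sharp+e\bar\gamma\varphi$. By \eqref{ohm}, \eqref{bar}, and Lemma \ref{pot}$(ii)$,
$$
\cL a=-e\bar\gamma\,\partial_t(\bA\cdot\bt)+\cO(\eta),
$$
and $\partial_t(\bA\cdot\bt)$ does not depend on $\vartheta$. The mean of $\cL a$ over $\vartheta$ vanishes, and $\bar\gamma\ge c$. Therefore, $\partial_t(\bA\cdot\bt)=\cO(\eta)$, and so $\cL a=\cO(\eta)$.

Expanding the Boltzmann factor, we write
$$
P=P(a,\bar\gamma)\exp(-e\bar\gamma\varphi)=\sum_{j\ge0}u_j\varphi^j,\qquad u_j=P(a,\bar\gamma)\frac{(-e\bar\gamma)^j}{j!}.
$$
Then $\|\cL u_j\|\le N^{j+1}\eta/j!$. Since $n=\bar\gamma P$, the integrand in \eqref{I2} equals $\sum_ju_j\nabla\cdot(\varphi^j\bZ)$. In three dimensions, $W^2_2$ is an algebra, so that $\|\varphi^j\bZ\|_{W^2_2}\le N^{j+1}$ for every $t$. By Lemma \ref{div} and the Cauchy-Schwarz inequality in $t$,
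$$
\Big|\int_\chi\sum_ju_j\nabla\cdot(\varphi^j\bZ)\Big|\le\sum_j\frac{N^{j+1}}{j!}\,\eta\sqrt T\lesssim\eta\sqrt T .
$$
Thus, $I\approx0$. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s8}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
The left-hand side of \eqref{main} is at most $K$. Hence, we may assume that $\lambda$ is large and $T\le\lambda^2$. The theorem then follows from Propositions \ref{flow} and \ref{flux}.

For the corollary, apply the theorem to an arbitrarily thin neighborhood $U'\subset U$ of $\cS$. By \eqref{bounds}, the set $U'$ contains at most $N(K)|U'|$ particles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the original functions of Lemma \ref{loc}. For integers $0\le j\le T-2$, put $Q_j=(j,j+2)\times U$ and $\epsilon_j=\lambda\|\sqrt\sd\|_{L_2(Q_j)}$. By \eqref{H}, we have $\sum\epsilon_j^2\lesssim\lambda^2$ and $\sum\epsilon_j\lesssim\lambda\sqrt T$.

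The field terms in \eqref{k2} cancel when we sum over the species. Hence, by Lemma \ref{killing}, the gradient of $\alpha^++\alpha^-$ and the symmetric gradient of $(-\gamma,\beta)$ in $(t,x)$ have $W^{-1}_2(Q_j)$ norms at most $N\epsilon_j$.

On a bounded Lipschitz domain, the $L_2$ distance from a function to the constants is controlled by the $W^{-1}_2$ norm of its gradient. Likewise, the $L_2$ distance from a vector field to the infinitesimal rigid motions is controlled by the $W^{-1}_2$ norm of its symmetric gradient. These are the Lions-Ne\v cas and Korn inequalities (see, for example, \cite{ACGK}). Thus, up to errors of size $\epsilon_j$ in $L_2(Q_j)$,
$$
\alpha^++\alpha^-=a_j,\qquad\gamma=\gamma_j+c_j\cdot x,\qquad\beta=\beta_j+(t-j)c_j+\omega_j\times x,
$$
with bounded constant coefficients. Comparing these formulas on $Q_j\cap Q_{j+1}$ gives
$$
|c_{j+1}-c_j|+|\beta_{j+1}-\beta_j-c_j|\lesssim\epsilon_j+\epsilon_{j+1}.
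$$
Summing by parts, we get
$$
\sum|c_j|^2\le\sum c_j\cdot(\beta_{j+1}-\beta_j)+N\Big(1+\sum\epsilon_j\Big)\lesssim1+\sum\epsilon_j\lesssim\lambda\sqrt T .
$$
Hence, the squared $L_2((0,T)\times U)$ distance from $\alpha^++\alpha^-$ and $\gamma$ to functions of $t$ alone is at most $N(\lambda^2+\lambda\sqrt T)\lesssim\lambda\sqrt T$. It remains to apply \eqref{l2} and \eqref{H}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{loc}}\label{A}

\textbf{Step 1: the kernel.} Write $v_*=v(q)$. Direct computation shows that $S(v-v_*)=0$ and that the other eigenvalues of $S$ are $g^2-1$ and $g^2-1+|p\times q|^2$. Also,
$$
|p-q|^2+|p\times q|^2=(g-1)(p_0q_0+p\cdot q+1)\le2p_0q_0(g-1),
$$
and $p_0/(2q_0)\le g\le2p_0q_0$. It follows that
\begin{equation}\label{Phi}
|\Phi|\lesssim1+\frac{\sqrt{p_0q_0}}{|p-q|},\qquad z\cdot\Phi z\gtrsim q_0^{-2}\,|(v-v_*)\times z|^2 .
\end{equation}
For $|p|\le1$, we have $|\nabla_q\Phi|\lesssim1+|p-q|^{-2}$. Indeed, $S$ vanishes to second order on the diagonal, where $g-1$ is comparable to $|p-q|^2$. For large $q$, the number $g-1$ is comparable to $q_0$.

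Since $\sC=F\sum_s\int\Phi\,(w(p)-w^s(q))F^s(q)\,dq$, the Cauchy-Schwarz inequality, \eqref{Phi}, and \eqref{bounds} give \eqref{l4}.

By \eqref{bounds}, there is $R_0\ge1$ with $\int_{B_{R_0}}F^\pm\ge(2K)^{-1}$. Let $\nu$ be the probability measure proportional to $F^+1_{B_{R_0}}dq$. It has a bounded density, so the covariance matrix of $v_*$ under $\nu$ is bounded from below. By \eqref{Phi}, $\sigma=\int\Phi\,(F^++F^-)\,dq$ satisfies $c\le\sigma\le N$ on $B_1$. Integration by parts in $q$ gives $\sC=\sigma\nabla_pF+O(1)$ there.

\textbf{Step 2: the entropy production.} Put $\mathsf r(p,q)=(v-v_*)\times(w(p)-w^+(q))$. By \eqref{Phi}, for both species,
$$
\iint|\mathsf r|^2F(p)\,dp\,d\nu(q)\lesssim\sd .
$$
There are bounded affine functions $l_i(v_*)$ with $\int l_i\,d\nu=0$ and $\int l_iv_*\,d\nu=\mathbf e_i$, the $i$-th basis vector. Then
$$
\int l_i\mathsf r\,d\nu=-\mathbf e_i\times w(p)-v\times\int l_iw^+\,d\nu+\int l_i\,v_*\times w^+\,d\nu .
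$$
Hence, $w=\beta+\mathsf Av+O(\sqrt\sd)$ in $L_2(F\,dp)$, with the same vector $\beta$ and matrix $\mathsf A$ for both species.

Substituting this into $\mathsf r$, we get $\iint|z\times\mathsf Az|^2\,d\nu\,d\nu\lesssim\sd$, where $z=v-v_*$. The polynomial $z\times\mathsf Az$ vanishes identically only if $\mathsf A$ is scalar. Since $\nu$ has a bounded density, the traceless part of $\mathsf A$ is $O(\sqrt\sd)$. Thus, for some $\gamma$,
\begin{equation}\label{fisher}
\int F\,|\nabla_p\log F-\beta+\gamma v|^2\,dp\lesssim\sd .
\end{equation}
Pair $\nabla_pF^+$ with $\beta-\gamma v$, integrate by parts, and use \eqref{fisher} and the covariance bound. This gives $|\beta|+|\gamma|\lesssim1+\sqrt\sd$, and therefore $\|\nabla_p\sqrt F\|\lesssim1+\sqrt\sd$.

\textbf{Step 3: the parameters.} Let $\sd_0>0$ be a small constant. Where $\sd\ge\sd_0$, we redefine $\alpha^\pm=\beta=\gamma=0$. Then \eqref{l1}--\eqref{l3} follow from \eqref{bounds} and the last bound.

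Suppose that $\sd<\sd_0$. Let $\exp(\alpha/2)$ be the mean of $\sqrt F\exp(-(\beta\cdot p-\gamma p_0)/2)$ over $B_{R_0}$, and put $J=\exp(\alpha+\beta\cdot p-\gamma p_0)$. By \eqref{fisher} and the Poincar\'e inequality,
$$
\|\sqrt F-\sqrt J\|_{L_2(B_R)}\le N(R)\sqrt\sd .
$$
If $\sd_0$ is small, the mass bounds on $B_{R_0}$ show that $\alpha=O(1)$, and \eqref{l2} follows. Choose a smooth $H$ equal to $\log$ near a compact interval that contains all possible values of $J$ on $B_1$. Then \eqref{l1} follows from \eqref{fisher}, \eqref{l2}, and
$$
\nabla_p\big(H(F)-\log J\big)=FH'(F)\,\nabla_p\log(F/J)+\big(FH'(F)-JH'(J)\big)\nabla_p\log J .
$$

Finally, put $\epsilon=\sqrt\sd+|\beta|$, $J_0=\exp(\alpha-\gamma p_0)$, and $u=\sqrt{F/J_0}$. Then $\int|\nabla u|^2J_0\lesssim\epsilon^2$ and $\|u-1\|_{L_2(B_R)}\le N(R)\epsilon$. Choose $\fg\ge c$ equal to the identity on $[1/R,\infty)$, where $R$ is a large constant.

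If $\gamma\le1/R$, then $J_0\ge c$ on $B_R$ with $c$ independent of $R$. By \eqref{bounds}, $u\le1/2$ on $B_R\setminus B_{R/2}$. This forces $\epsilon\gtrsim1$, and \eqref{l3} is trivial. If $\gamma>1/R$, then the Poincar\'e inequality for the log-concave measure $\exp(-\gamma p_0)\,dp$ (see \cite{Bo}) gives $\|\sqrt F-\sqrt{J_0}\|\lesssim\epsilon$. Since $\int p_0^2(F+J_0)\lesssim1$, this yields \eqref{l3}. All parameters were defined by integrals of $F^\pm$ and $\nabla_pF^\pm$, so they are measurable in $(t,x)$. \qed

\section{Potentials and small divisors}

We use the notation of Section \ref{s7}. Let $V'\Subset V$ be a product neighborhood of $\{\psi\in\cK_0\}$ in the coordinates $(\psi,\vartheta)$.

\begin{lemma}\label{pot}
$(i)$ The fields $\bE^\sharp$, $\bB^\sharp$, $k*\bE$, $k*\bB$ are bounded in $L_\infty(V)\cap W^1_2(V)$, uniformly in $t$.

$(ii)$ If $\bj=\cO(\eta)$ on $V$, then
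$$
\bE^\sharp=-\nabla\varphi-\partial_t\bA+\cO(\eta)\quad\text{on }V'.
$$
Here $\varphi$ is bounded in $W^2_2(V')\cap W^1_\infty(V')$ uniformly in $t$, the field $\bA$ is bounded in $C^1_{t,x}$, and $\bA\cdot\bt$ does not depend on $\vartheta$ when $\psi\in\cK_0$.
\end{lemma}

\begin{proof}
$(i)$ By Maxwell's equations and \eqref{bounds}, these fields have bounded divergence and curl in $U$.

$(ii)$ Extend $\bE$ and $\bB$ by zero. By the boundary conditions, $\nabla\cdot\bB=0$ and $\partial_t\bB+\nabla\times\bE=0$ hold in $\bR^3$. Thus, $\bE=-\nabla\varphi_0-\partial_t\bA_0$, where $\bA_0=\nabla\times(-\Delta)^{-1}\bB$. By the energy bound, $\varphi_0$ and $\bA_0$ are bounded in $\dot W^1_2(\bR^3)\subset L_6$. In $\Omega$, we have
$$
-\Delta\varphi_0=\rho,\qquad\Delta\partial_t\varphi_0=\nabla\cdot\bj,\qquad\Delta\bA_0=\partial_t^2\bA_0+\nabla\partial_t\varphi_0-\bj .
$$
In particular, $\varphi_0$ is bounded in $W^2_4(V)\subset W^1_\infty(V)$.

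Let $m$ be a radial mollifier on $\bR^3$ with small support, and let $\mathsf n$ be the compactly supported solution of $\Delta\mathsf n=\delta_0-m$. Then $\partial_t\varphi_0=m*\partial_t\varphi_0+\mathsf n*\nabla\cdot\bj$. Hence,
$$
\bA_0=\partial_t^2\,\mathsf n*\bA_0+m*\bA_0+\mathsf n*\nabla m*\partial_t\varphi_0+\cO(\eta).
$$
Iterate this identity a large fixed number of times and apply $\sharp$. Each convolution with $\mathsf n$ gains two derivatives in $x$, and $\sharp$ absorbs all derivatives in $t$. We obtain $\partial_t\bA_0^\sharp=\partial_t\bA_1+\cO(\eta)$ on $V'$, where $\bA_1$ has as many bounded derivatives in $(t,x)$ as we wish.

Let $A_l(t,\psi)$ be the Fourier coefficients of $\bA_1\cdot\bt$ in $\vartheta$, and put $\omega_l=l_1+\iota l_2$. Take a smooth function $\zeta$ that vanishes near $0$ and equals $1$ outside $(-c_0,c_0)$. Define
$$
\Gamma=\sum_{l\ne0}\frac{\zeta(|l|^2\omega_l)}{i\omega_l}\,A_l\exp(il\cdot\vartheta),
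$$
with $\zeta$ even, so that $\Gamma$ is real. Each derivative costs a fixed power of $|l|$. Thus, $\Gamma$ is bounded in $C^3_{t,x}$. By \eqref{dio}, $\bA_1\cdot\bt-\cL\Gamma$ does not depend on $\vartheta$ when $\psi\in\cK_0$. We take $\varphi=\varphi_0^\sharp+\partial_t\Gamma$ and $\bA=\bA_1-\nabla\Gamma$.
\end{proof}

\begin{lemma}\label{div}
Let $\mathbf X\in W^2_2(V')$ be tangent to the level sets of $\psi$. Then
$$
\Big|\int_{\{\psi\in\cK_0\}}u\,\nabla\cdot\mathbf X\,dx\Big|\lesssim\|\cL u\|_{L_2(\{\psi\in\cK_0\})}\|\mathbf X\|_{W^2_2(V')} .
$$
\end{lemma}

\begin{proof}
Write $dx=\mathcal J\,d\psi\,d\vartheta$. Then $\mathcal J\,\nabla\cdot\mathbf X=\partial_{\vartheta_1}X^1+\partial_{\vartheta_2}X^2$, where $X=(X^1,X^2)$ consists of the angular components of $\mathcal J\mathbf X$. Let $X_l(\psi)$ be its Fourier coefficients. By Parseval's identity, the square of the left-hand side is at most a constant times
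$$
\|\cL u\|^2\sum_{l\ne0}|l|^2\sup_\psi|X_l|^2\int_{\cK_0}\omega_l^{-2}\,d\psi .
$$
If $|l_1|\ge N|l_2|$, then $|\omega_l|\gtrsim|l|$. Otherwise, $|\omega_l'|\gtrsim|l|$, and a change of variables together with \eqref{dio} applies. In both cases, $\int_{\cK_0}\omega_l^{-2}\,d\psi\lesssim|l|$. Moreover,
$$
\sup_\psi|X_l|^2\lesssim|l|\,\|X_l\|^2+|l|^{-1}\|\partial_\psi X_l\|^2 .
$$
Therefore, the sum is at most
$$
N\sum_l\big(|l|^4\|X_l\|^2+|l|^2\|\partial_\psi X_l\|^2\big)\lesssim\|\mathbf X\|^2_{W^2_2(V')} .\qedhere
$$
\end{proof}

\end{document}
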